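\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathrm{e}}
\newcommand{\mbb}{\mathbb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Price of Linear Phase in Orthonormal Wavelet Bases and Their Hilbert Transform Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Daubechies, the Haar basis is the only real orthonormal wavelet basis that is both compactly supported and symmetric. We determine how close to symmetric the others can be. For filters with $n$ taps and $N$ vanishing moments, the least distance between a filter and its time reversal is
$\exp\big(-(\pi^2/8+o(1))\,n/\log N\big)$,
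whenever $N$ grows faster than every power of $\log n$ and $N\leqslant n/\log^3 n$. The same formula holds for the scaling functions. The lower bound is non-asymptotic, and the filters that attain the rate are given by closed formulas and one spectral factorization.

We then turn to Kingsbury's Q-shift dual-trees, in which the second tree is the time reversal of the first. Their half-sample delay error is at least $\exp(-(\pi^2/8+o(1))\,n/\log n)$, even with a single vanishing moment, so it cannot decay exponentially with the length. Conversely, we construct smooth orthonormal Q-shift wavelets that form a Hilbert transform pair up to an error $\exp(-c\,n/\log n)$.
\end{abstract}

\section{INTRODUCTION}

The dual-tree complex wavelet transform of Kingsbury \cite{kingsbury} runs two wavelet decompositions side by side. Selesnick \cite{selesnick1} showed that the two wavelets form a Hilbert transform (HT) pair when one lowpass filter is a half-sample delay of the other. One would also like the filters to be finite and orthonormal, and the complex wavelet to have linear phase, as a Gabor function does.

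Every known design gives up part of this list. The spline wavelets of Chaudhury and Unser \cite{CU} are exact HT pairs and resemble Gabor functions, but their filters are in general infinite. The common-factor filters \cite{selesnick2,achard} are finite and orthonormal, but their phase is left uncontrolled. Kingsbury's Q-shift filters \cite{kingsbury} are finite and orthonormal, and the two trees are mirror images, so that the complex wavelet has exactly linear phase. The half-sample delay then holds only to the extent that the lowpass filter has linear phase, with a delay of a quarter of a sample.

\subsection{Motivation}

Behind these compromises lies the theorem of Daubechies that a real, finite, orthonormal wavelet filter other than Haar's is never symmetric \cite[Thm.~8.1.4]{ten}. There is a long line of work on making the asymmetry small. It includes the ``least asymmetric'' wavelets and the coiflets \cite{ten,variations}, and their versions with a fractional delay \cite{WBE,MBH}. Exact symmetry can be recovered with complex coefficients \cite{han} or with recursive filters \cite{HV,monzon}, and the latter can be approximated by finite ones \cite{beylkin}. There are also general theorems on approximation by finite orthonormal filters \cite{lawton,OS}.

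These works do not say how small the asymmetry of a finite orthonormal filter of a given length can be, and we know of no earlier quantitative lower bound. For the same reason, the best possible accuracy of a Q-shift dual-tree has been unknown. Ordinary filter design suggests an error that decays exponentially with the length. We show that this is false.

\subsection{Our Contribution}

We find the least asymmetry of an orthonormal filter with $n$ taps and $N$ vanishing moments, including the constant in the exponent (Theorem~\ref{T1}). The lower bound comes from the observation that a nearly symmetric orthonormal filter is the cosine of an angle which is holomorphic in a strip. The vanishing moments make this angle flat, and the Schwarz lemma then limits the width of the strip. The matching construction rests on a finite filter whose modulus equals one up to the \emph{square} of its approximation error.

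Next, we determine the order of the best Q-shift error (Theorem~\ref{T2}). The construction uses a lemma which turns a nearly orthonormal filter into an exactly orthonormal one, keeps its vanishing moments, and multiplies its length by a bounded factor. Finally, we transfer the results to scaling functions and wavelets (Corollary~\ref{cor}).

\subsection{Organization of the Paper}

Notation and two classical estimates are collected in \S\ref{prelim}, and the main theorems are stated in \S\ref{main}. The lower bounds are derived in \S\ref{lower}. The optimally symmetric filters are constructed in \S\ref{sym}, and the Q-shift filters in \S\ref{qshift}. The associated wavelet bases are the subject of \S\ref{bases}. We conclude in \S\ref{end}, and the longer proofs are in the appendix.

\section{PRELIMINARIES}
\label{prelim}

We write $j=\sqrt{-1}$ and $\hat f(\omega)=\int f(x)\e^{-j\omega x}dx$. The HT is the operator $\mathcal H$ with multiplier $-j\sign(\omega)$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

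\subsection{Orthonormal Filters and Linear Phase}

Filters are real and finitely supported, and $H(\omega)=\sum h[k]\e^{-jk\omega}$. We call $h$ \emph{orthonormal} if
\[
H(0)=1,\qquad |H(\omega)|^2+|H(\omega+\pi)|^2=1 .
\]
It has $N$ \emph{vanishing moments} if $H$ has a zero of order at least $N$ at $\pi$. The scaling function and the wavelet are given by
\begin{equation}
\label{phipsi}
\hat\varphi(\omega)=\prod_{i\geqslant1}H(2^{-i}\omega),\qquad
\hat\psi(2\omega)=\e^{-j\omega}\,\overline{H(\omega+\pi)}\,\hat\varphi(\omega).
\end{equation}
If $H\neq0$ on $[-\pi/2,\pi/2]$, then $\varphi$ has orthonormal integer translates and $\psi$ generates an orthonormal basis of $\mathrm L^2(\mbb R)$ \cite[\S6.3]{ten}.

For even $n$, let $\mathcal O(n,N)$ be the set of orthonormal filters with $N$ vanishing moments that are supported on $\{1-n/2,\dots,n/2\}$. Given a delay $\tau$, we write $\e^{j\tau\omega}H(\omega)=R(\omega)+jI(\omega)$, where
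\[
R(\omega)=\sum h[k]\cos\big((\tau-k)\omega\big),\qquad I(\omega)=\sum h[k]\sin\big((\tau-k)\omega\big).
\]
The departure from linear phase is measured by
\[
\delta_\tau(h)=\sup_{|\omega|\leqslant\pi}|I(\omega)|,\qquad
\mathcal E_\tau(n,N)=\inf_{h\in\mathcal O(n,N)}\delta_\tau(h).
\]
The time reversal $h^T[k]=h[1-k]$ has the scaling function $\varphi^T(x)=\varphi(1-x)$ and the wavelet $\psi^T(x)=-\psi(1-x)$. It satisfies
\begin{equation}
\label{rev}
\big|H^T(\omega)-\e^{-j(1-2\tau)\omega}H(\omega)\big|=2|I(\omega)|.
\end{equation}
Thus $2\delta_{1/2}(h)$ is the distance from $H$ to its reversal, and $2\delta_{1/4}(h)$ is the half-sample delay error of the Q-shift pair $(h,h^T)$.

We also use the variables $z=\e^{-j\omega}$ and $w=z^2$. Laurent polynomials in $w$ have real coefficients, and we put $F^*(w)=F(1/w)$. We say that $F$ has \emph{degree at most $m$} if it involves only powers $w^k$ with $|k|\leqslant m$. The norm $\|F\|$ is the sum of the moduli of the coefficients. For a filter in the polyphase form
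\begin{equation}
\label{poly}
H(\omega)=\frac{A(w)+zB(w)}{\sqrt2},
\end{equation}
the identity $|H(\omega)|^2+|H(\omega+\pi)|^2=1$ is equivalent to $AA^*+BB^*=1$.

\subsection{Two Classical Estimates}

Let $f$ be an entire function of exponential type at most $\ell$. Suppose that $|f|\leqslant M$ on $\mbb R$ and $|f|\leqslant\varepsilon\leqslant M$ on a real interval. Then \cite[Ch.~6]{boas}
\begin{equation}
\label{growth}
|f(\omega)|\leqslant M\,\e^{\ell|\im\omega|}\,(\varepsilon/M)^{\alpha(\omega)}\qquad(\omega\in\mbb C),
\end{equation}
where $\pi\alpha(\omega)$ is the angle under which the interval is seen from $\omega$. In particular $|f(\omega)|\leqslant M\e^{\ell|\im\omega|}$.

Next, let $f(w)$ be holomorphic and bounded by $M$ on $|w|\leqslant\rho'$. Let $f_m$ be the polynomial of degree less than $m+N$ such that $f-f_m$ has a zero of order $m$ at $0$ and one of order $N$ at $1$. For $1\leqslant\rho<\rho'$, Hermite's integral formula for the remainder gives
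\begin{equation}
\label{hermite}
\sup_{|w|\leqslant\rho}|f-f_m|\leqslant \frac{M\rho'}{\rho'-\rho}\Big(\frac{\rho}{\rho'}\Big)^m\Big(\frac{1+\rho}{\rho'-1}\Big)^N .
\end{equation}

\section{THE OPTIMAL PHASE ERROR}
\label{main}

In both theorems, $n$ tends to infinity through the even integers.

\begin{theorem}[Least Asymmetry]
\label{T1}
Suppose that $\log N/\log\log n\to\infty$ and $N\leqslant n/\log^3n$. Then
\[
\mathcal E_{1/2}(n,N)=\exp\Big(-\Big(\frac{\pi^2}{8}+o(1)\Big)\frac{n}{\log N}\Big).
\]
The lower bound does not require the condition $N\leqslant n/\log^3n$.
\end{theorem}

\begin{theorem}[Fractional Delays and Q-Shift Filters]
\label{T2}
Fix $0<\tau<1/2$. For $1\leqslant N\leqslant n/\log^3n$ and large $n$,
\[
\exp\Big(-\Big(\frac{\pi^2}{8}+o(1)\Big)\frac{n}{\log n}\Big)\leqslant\mathcal E_\tau(n,N)\leqslant\exp\Big(-\frac{c\,n}{\log n}\Big).
\]
\end{theorem}

Some growth of $N$ is needed in Theorem~\ref{T1}, since the Haar filter gives $\mathcal E_{1/2}(n,1)=0$. No such condition appears in Theorem~\ref{T2}, because a fractional delay by itself forces $H$ to be flat at $\pi$.

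\section{THE OBSTRUCTION TO LINEAR PHASE}
\label{lower}

Let $h$ be an orthonormal filter supported in $[\tau-n/2,\tau+n/2]$. This includes every $h\in\mathcal O(n,N)$ when $0\leqslant\tau\leqslant1$. The functions $R$ and $I$ are entire, of exponential type at most $n/2$, and bounded by $1$ on $\mbb R$. With $R_\pi=R(\cdot-\pi)$ and $I_\pi=I(\cdot-\pi)$, orthonormality becomes an identity of entire functions:
\[
W:=R^2+R_\pi^2=1-I^2-I_\pi^2 .
\]

\subsection{The Angle of a Filter}

Let $\lambda>1$. Let $\mathcal D$ be a strip, or a union of two rectangles, that is simply connected and contains $[0,\pi/2]$. Suppose that on $\mathcal D$
\begin{equation}
\label{dom}
|\im\omega|\leqslant 2(\lambda-1)/n,\qquad |I|\leqslant1/\e,\qquad |I_\pi|\leqslant1/\e .
\end{equation}
Then $|W-1|\leqslant2\e^{-2}$ on $\mathcal D$, so the principal square root of $W$ is defined. The functions $(R\pm jR_\pi)/\sqrt W$ are reciprocals of one another. By \eqref{growth}, both have modulus at most $2\e^{\lambda-1}(1-2\e^{-2})^{-1/2}<\e^\lambda$. Since $R(0)=1$ and $R_\pi(0)=0$, there is a holomorphic function $\theta$ on $\mathcal D$ with
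\begin{equation}
\label{angle}
\cos\theta=\frac{R}{\sqrt W},\qquad \sin\theta=\frac{R_\pi}{\sqrt W},\qquad\theta(0)=0,\qquad|\im\theta|<\lambda .
\end{equation}

The function $\tanh(\pi\theta/4\lambda)$ therefore maps $\mathcal D$ into the unit disc. As $R$ is even, $\cos\theta=\sin\theta$ at $\omega=\pi/2$. So $\theta(\pi/2)$ is real and has modulus at least $\pi/4$, which gives
\begin{equation}
\label{mid}
\Big|\tanh\frac{\pi\theta(\pi/2)}{4\lambda}\Big|\geqslant\tanh\frac{\pi^2}{16\lambda}\geqslant\frac1{2\lambda}.
\end{equation}

\subsection{Lower Bounds}

\begin{proposition}
\label{P1}
Let $2\tau$ be an integer. If $h$ is an orthonormal filter supported in $[\tau-n/2,\tau+n/2]$, with $N\geqslant\e\log 4n$ vanishing moments, then
\[
\delta_\tau(h)>\exp\Big(-1-\frac{\pi^2n}{8\log(N/\log4n)}\Big).
\]
\end{proposition}

Indeed, call the right side $\e^{-\lambda}$, note that $\lambda<2n$, and suppose that $\delta_\tau(h)\leqslant\e^{-\lambda}$. Since $2\tau$ is an integer, $|I|$ is $2\pi$-periodic, so $|I|\leqslant\e^{-\lambda}$ on the whole real line. By \eqref{growth}, the conditions \eqref{dom} hold on the strip $|\im\omega|<b$, where
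\[
b=\frac{2(\lambda-1)}{n}=\frac{\pi^2}{4\log(N/\log4n)} .
\]
The function $R_\pi$ has a zero of order at least $N$ at the origin, and by \eqref{angle} so does $\theta$. The map $\omega\mapsto\tanh(\pi\omega/4b)$ takes the strip conformally onto the unit disc. Hence \eqref{mid}, the Schwarz lemma, and the inequality $\tanh x\leqslant1-\e^{-2x}$ yield
\[
\frac1{2\lambda}\leqslant\Big(\tanh\frac{\pi^2}{8b}\Big)^N\leqslant\exp\big(-N\e^{-\pi^2/4b}\big)=\frac1{4n}.
\]
This contradicts $\lambda<2n$. The proposition follows, and with it the lower bound in Theorem~\ref{T1}.

For other delays, $I$ is small only on $[-\pi,\pi]$. This weakens the growth estimate near $\pm\pi$, but it also forces $R$ to be exponentially small there. The result is the lower bound in Theorem~\ref{T2} (see \S\ref{A1} for the proof).

\begin{proposition}
\label{P2}
Fix $\tau$ with $2\tau\notin\mbb Z$, and fix $\kappa>0$. For large $n$, every orthonormal filter supported in $[\tau-n/2,\tau+n/2]$ satisfies
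\[
\delta_\tau(h)>\exp\Big(-(1+\kappa)\frac{\pi^2n}{8\log n}\Big).
\]
\end{proposition}

\section{OPTIMALLY SYMMETRIC FILTERS}
\label{sym}

\subsection{An Extremal Angle}
\label{profile}

The proof of Proposition~\ref{P1} tells us which angle to use. For a large integer $\nu$, put $b=\pi^2/(4\log\nu)$ and
\[
\Pi(\omega)=\prod_{k\in\mbb Z}\tanh^2\frac{\pi(\omega-k\pi)}{4b},\qquad
\theta_\nu(\omega)=\frac\pi2\,\frac{\int_0^\omega\Pi^\nu}{\int_0^\pi\Pi^\nu}.
\]
The product is even, $\pi$-periodic, and holomorphic in the strip $|\im\omega|<b$, where each factor has modulus less than $1$. So $\theta_\nu$ is odd, increasing on $\mbb R$, and satisfies
\[
\theta_\nu(\omega+\pi)=\theta_\nu(\omega)+\pi/2,\qquad \theta_\nu(\pi-\omega)=\pi/2-\theta_\nu(\omega).
\]
For real $\omega$ with $|\omega-\pi/2|\leqslant b$, the $k$th factor is at least $1-C\nu^{-|2k-1|}$, because $\tanh x\geqslant1-2\e^{-2x}$. Hence $\Pi^\nu\geqslant c$ there, and $\int_0^\pi\Pi^\nu\geqslant cb$. Consequently
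\begin{equation}
\label{der}
|\theta_\nu'(\omega)|\leqslant\frac Cb\,\Big|\tanh\frac{\pi\omega}{4b}\Big|^{2\nu}\leqslant\frac Cb\qquad(|\im\omega|<b).
\end{equation}
In particular, $\theta_\nu(\omega)=O(\omega^{2\nu+1})$ at the origin, and for large $\nu$
\begin{equation}
\label{stop}
\theta_\nu(2\pi/5)\leqslant\frac Cb\,(1-\nu^{-4/5})^{2\nu}\leqslant\exp(-\nu^{1/5}).
\end{equation}

\subsection{Construction of the Filters}
\label{constr}

We now prove the upper bound in Theorem~\ref{T1}. Take $\nu=N$, so that $b=\pi^2/(4\log N)$, and fix a small $\gamma>0$. The implied constants in this subsection may depend on $\gamma$.

\medskip
\textit{A Short Allpass Filter}: The function $\chi(\omega)=\theta_N(\omega)-\omega/2$ is odd and $\pi$-periodic. By \eqref{der}, it is bounded by $C/b$ in the strip. Hence $j\chi=g-g^*$, where $g(w)=\sum_{i\geqslant1}g_iw^i$ has real coefficients and $|g_i|\leqslant(C/b)\e^{-2bi}$. Put
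\[
\rho_1=\e^{2b(1-\gamma)},\qquad\rho_2=\e^{2b(1-2\gamma)} .
\]
Then $|g|=O(\log^2N)$ on $|w|\leqslant\rho_1$.

Let $E$ be the polynomial that interpolates $\e^g$ to order $k=\lceil N\log^2N\rceil$ at $0$ and to order $N$ at $1$. By \eqref{hermite},
\begin{equation}
\label{Eerr}
\sup_{|w|\leqslant\rho_2}|E\e^{-g}-1|\leqslant\exp\big(-2b\gamma k+O(N\log\log N)\big)\leqslant\e^{-2N}.
\end{equation}
So $E$ has no zeros in $|w|\leqslant\rho_2$. The allpass filter $E/E^*$ is within $C\e^{-2N}$ of $\e^{j\chi}$ on the unit circle, and equals $\e^{-j\omega/2}+O(\omega^N)$ near $\omega=0$.

\medskip
\textit{A Finite Filter of Almost Unit Modulus}: Put $J=k+2N$ and $m=\lfloor(n-2)/4\rfloor-3J$. Since $N\leqslant n/\log^3n$, we have $J=o(n)$ and $m=(1/4-o(1))n$. Let $T$ be the polynomial that interpolates $1/E$ to order $m$ at $0$ and to order $N$ at $1$, and set
\[
Z=ET-1 .
\]
Then $Z$ is $w^m$ times a polynomial of degree less than $J$, and it has a zero of order $N$ at $w=1$. Applying \eqref{hermite} with $\rho=1$ and $\rho'=\rho_2$, we find
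\begin{align}
\sup_{|w|=1}|Z|&\leqslant\exp\big(-2b(1-2\gamma)m+O(N\log\log N)\big)\nonumber\\
&=\exp\Big(-\big(1-2\gamma-o(1)\big)\frac{\pi^2n}{8\log N}\Big).\label{Zerr}
\end{align}
The key step is the definition
\begin{equation}
\label{F}
F=E\,T^*\,(1-Z)\,(1-ZZ^*)=\frac{E}{E^*}\,(1+Z^*)(1-Z)(1-ZZ^*).
\end{equation}
The first expression shows that $F$ is a Laurent polynomial of degree at most $M=m+3J$, because $ZZ^*$ has degree less than $J$. The second shows that $|F|=|1-Z^2|\,(1-|Z|^2)$ on the unit circle. Therefore
\begin{equation}
\label{second}
0\leqslant1-|F|^2\leqslant4|Z|^2 .
\end{equation}
Thus the modulus of $F$ is correct to second order in $Z$, although its phase is perturbed at first order.

\medskip
\textit{Completion}: By the Fej\'er--Riesz lemma \cite[Lemma 6.1.3]{ten}, there is a real Laurent polynomial $G$ of degree at most $M$ with $GG^*=1-FF^*$. By \eqref{second}, $|G|\leqslant2|Z|$ on the circle. We define $H$ by \eqref{poly}, with
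\[
A=\frac{F-G^*}{\sqrt2},\qquad B=\frac{F^*+G}{\sqrt2}.
\]
The cross terms cancel, so $AA^*+BB^*=1$. The filter is supported in $[-2M,2M+1]$, and $2M+1\leqslant n/2$. Moreover, for real $\omega$,
\begin{equation}
\label{split}
\e^{j\omega/2}H(\omega)=\re\big(\e^{j\omega/2}F\big)+j\im\big(\e^{-j\omega/2}G\big).
\end{equation}
Near $\omega=0$ we have $F=\e^{-j\omega/2}+O(\omega^N)$ and $G=O(\omega^N)$. Since $F$ and $G$ are $\pi$-periodic in $\omega$, \eqref{split} gives
\[
H(\omega)=\e^{-j\omega/2}+O(\omega^N),\qquad H(\omega+\pi)=O(\omega^N).
\]
Hence $h\in\mathcal O(n,N)$, and \eqref{split} also gives $\delta_{1/2}(h)\leqslant2\sup|Z|$. As $\gamma$ is arbitrary, \eqref{Zerr} completes the proof of Theorem~\ref{T1}.

For later use, note that \eqref{Eerr}--\eqref{split} imply, for large $n$,
\begin{equation}
\label{close}
\sup_{|\omega|\leqslant\pi}\big|\,|H|-\cos\theta_N\big|\leqslant\e^{-N}.
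\end{equation}

\textit{Remark}: The allpass description of symmetric recursive filters is due to Herley and Vetterli \cite{HV}. Completion by spectral factorization is a standard device; see \cite{han} for wavelets and \cite{LYC} for composite quantum gates. The ingredient specific to our problem is \eqref{F}. A plain truncation of $\e^{j\chi}$ has a modulus error of first order, and completing it would give only half of the optimal exponent.

\section{Q-SHIFT FILTERS}
\label{qshift}

For a fractional delay, the ideal filter has no exact symmetry from which a completion could be read off. We use the following lemma instead (see \S\ref{A2} for the proof). Put
\[
S(w)=\Big(\frac{2-w-w^{-1}}4\Big)^K=\sin^{2K}\omega .
\]

\begin{lemma}[Exact Orthonormalization]
\label{L}
Let $1\leqslant K\leqslant m$ and $0<\eta\leqslant(2m)^{-CK}$, where $C$ is a sufficiently large absolute constant. Let $A_0,B_0,P$ be Laurent polynomials of degree at most $m$ and norm at most $m$. Suppose that $A_0A_0^*+B_0B_0^*-1$ is divisible by $S$, and that
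\[
\|A_0A_0^*+B_0B_0^*-1\|\leqslant\eta^2,\qquad\|A_0^*P-1\|\leqslant\eta^2 .
\]
Then there are Laurent polynomials $A,B$ of degree at most $10m$, congruent to $A_0,B_0$ modulo $S$, such that
\[
AA^*+BB^*=1,\qquad\|A-A_0\|+\|B-B_0\|\leqslant\sqrt\eta .
\]
\end{lemma}

We apply the lemma to approximations of the ideal filter $\e^{-j\tau\omega}\cos\theta_n(\omega)$, $|\omega|\leqslant\pi$. This gives the following result (proved in \S\ref{A3}), which contains the upper bound in Theorem~\ref{T2}.

\begin{proposition}
\label{P3}
Let $0<\tau<1/2$, let $n$ be large, and put $N=\lfloor n/\log^3n\rfloor$. There is an $h\in\mathcal O(n,N)$ such that $H(\omega)=\e^{-j\tau\omega}+O(\omega^N)$ and
\[
\sup_{|\omega|\leqslant\pi}\big|H(\omega)-\e^{-j\tau\omega}\cos\theta_n(\omega)\big|\leqslant\exp(-c\,n/\log n).
\]
\end{proposition}

\section{THE WAVELET BASES}
\label{bases}

\subsection{Symmetry and Hilbert Transform Pairs}

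The filters of \S\ref{sym} and \S\ref{qshift} generate smooth orthonormal bases, and the estimates carry over to the basis functions. The proof is in \S\ref{A4}.

\begin{corollary}
\label{cor}
\emph{(i)} Let $n$ and $N$ be as in Theorem~\ref{T1}. Among the orthonormal scaling functions whose filter lies in $\mathcal O(n,N)$,
\[
\inf\|\varphi-\varphi(1-\cdot)\|_{\mathrm L^2}=\exp\Big(-\Big(\frac{\pi^2}{8}+o(1)\Big)\frac{n}{\log N}\Big).
\]
The rate is attained by scaling functions with at least $N^{1/7}$ continuous derivatives.

\emph{(ii)} For every large even $n$, there is an orthonormal wavelet $\psi$ with an $n$-tap filter, $N=\lfloor n/\log^3n\rfloor$ vanishing moments, and at least $N^{1/7}$ continuous derivatives, such that
\[
\|\psi^T-\mathcal H\psi\|_{\mathrm L^2}\leqslant\exp(-c\,n/\log n).
\]
\end{corollary}

In (ii), both $\psi$ and $\psi^T=-\psi(1-\cdot)$ generate orthonormal bases. The complex wavelet $\psi+j\psi^T$ has compact support and exactly linear phase, and its modulus is symmetric about $1/2$.

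\subsection{Discussion}

\begin{itemize}
\item \emph{Off-Centre Symmetry}: Theorem~\ref{T1} measures symmetry about the midpoint of the support. Proposition~\ref{P1} also applies to any other integer or half-integer centre within the support, with $2n$ in place of $n$. Such a choice can change the constant by a factor of at most two, and it cannot change the order $n/\log N$.

\item \emph{Symmetry Vs.\ Smoothness}: A compactly supported orthonormal wavelet with $r$ continuous derivatives has more than $r$ vanishing moments \cite[\S5.5]{ten}. Hence no family whose smoothness grows like a power of the length can approach symmetry at an exponential rate.

\item \emph{Pre-filtering}: Our filters satisfy $H(\omega)=\e^{-j\tau\omega}+O(\omega^N)$, the moment condition of generalized coiflets \cite{WBE,MBH}. Each tree can therefore be started from signal samples at the points $k+\tau$, with $\tau$ its own delay. This is exact for polynomials of degree less than $N$, without the projection filters of \cite{CU}.
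\end{itemize}

\section{CONCLUDING REMARKS}
\label{end}

We obtained the sharp quantitative form of the obstruction to symmetry, namely the error $\exp(-(\pi^2/8+o(1))n/\log N)$. We also showed that the same mechanism governs Q-shift dual-trees, whose optimal error is $\exp(-\Theta(n/\log n))$.

Two questions remain open. For the Q-shift problem we have the order of the exponent, but not its constant. When $N$ exceeds $n/\log^3n$, and in particular when $N$ is proportional to $n$, we have only the lower bounds. The constructions are asymptotic, and we make no claim about their performance at short lengths.

\section{APPENDIX}

\subsection{Proof of Proposition \ref{P2}:}
\label{A1}

Put $\lambda=(1+\kappa)\pi^2n/(8\log n)$ and $b=2\lambda/n$, so that $b\to0$. Suppose that $|I|\leqslant\e^{-\lambda}$ on $[-\pi,\pi]$. Fix a small $\gamma>0$, and consider the rectangles
\begin{align*}
Q_1&=\{0\leqslant\re\omega\leqslant\pi/2,\ |\im\omega|\leqslant b/4\},\\
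Q_2&=\{\gamma\leqslant\re\omega\leqslant\pi-\gamma,\ |\im\omega|\leqslant(1-\gamma)b\}.
\end{align*}
We apply \eqref{growth} to $I$ and the interval $[-\pi,\pi]$. For $|\im\omega|\leqslant b$, we have $\alpha(\omega)\geqslant1/2-O(b)$ if $|\re\omega|\leqslant\pi$, and $\alpha(\omega)\geqslant1-O(b/\gamma)$ if $|\re\omega|\leqslant\pi-\gamma$. So for large $n$, both $|I|$ and $|I_\pi|$ are at most $\e^{-\lambda/5}$ on $Q_1$, and at most $\e^{-\gamma\lambda/2}$ on $Q_2$.

Thus \eqref{dom} holds on $Q_1\cup Q_2$, and the angle $\theta$ is defined there. The function
\[
u=-\log\big|\tanh(\pi\theta/4\lambda)\big|
\]
is positive and superharmonic, and $u(\pi/2)\leqslant\log2\lambda$ by \eqref{mid}.

The periodicity of $H$ gives the identity
\[
I(\omega+\pi)=\sin(2\pi\tau)\,R_\pi(\omega)+\cos(2\pi\tau)\,I_\pi(\omega).
\]
On the left side of $Q_1$, the bound $\e^{-\lambda/5}$ holds for $I(\omega+\pi)$ as well. Since $\sin2\pi\tau\neq0$, we get $\sin\theta=O(\e^{-\lambda/5})$ on that side, with a constant depending on $\tau$. As $\theta(0)=0$, continuity gives $\theta=O(\e^{-\lambda/5})$. Hence $u\geqslant\lambda/6$ on the left side of $Q_1$.

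We propagate this bound with a standard estimate. Consider a rectangle of half-height $a$, centred on the real axis. Let $u\geqslant0$ be superharmonic on it, with $u\geqslant U$ on the part $|\im\omega|\leqslant a/8$ of the left side. Then
\[
u(\omega)\geqslant cU\e^{-\pi x/2a}
\]
whenever $|\im\omega|\leqslant a/2$, the distance $x$ from $\omega$ to the left side exceeds $Ca$, and the distance to the right side exceeds $a$. To see this, compare $u$ with the harmonic function that equals $U\cos(4\pi\im\omega/a)$ on that segment and vanishes on the rest of the boundary. In its expansion by separation of variables, the first term dominates.

Applied to $Q_1$, the estimate gives $u\geqslant c\lambda\e^{-2\pi\gamma/b}$ on the segment $\re\omega=\gamma$, $|\im\omega|\leqslant b/8$. Applied next to $Q_2$, it gives
\[
\log2\lambda\geqslant u(\pi/2)\geqslant c\lambda\exp\Big(-\frac{2\pi\gamma}b-\frac{\pi^2}{4(1-\gamma)b}\Big)=c\lambda\,n^{-\beta},
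\]
where
\[
\beta=\frac1{1+\kappa}\Big(\frac{8\gamma}\pi+\frac1{1-\gamma}\Big).
\]
For small $\gamma$ we have $\beta<1$. Since $\lambda=n^{1-o(1)}$, this is a contradiction.

\subsection{Proof of Lemma \ref{L}:}
\label{A2}

In this proof, $2\re f$ stands for $f+f^*$, and $Q$ denotes a quantity of the form $(2m)^{C'K}$, with $C'$ an absolute constant. The norm $\|\cdot\|$ is submultiplicative, and $\|S\|=1$. For a Laurent polynomial $f=f^*$, put $[f]=f_0/2+\sum_{k>0}f_kw^k$. Then $2\re[f]=f$ and $\|[f]\|\leqslant\|f\|$.

Let $s=(2-w-w^{-1})/4$. The quotient $(2-w^k-w^{-k})/s$ has norm $4k^2$. Dividing $K$ times by $s$, we can write any $f=f^*$ of degree at most $10m$ as $f=Sq+r$. Here $q=q^*$ and $r=r^*$ depend linearly on $f$, the degree of $r$ is less than $K$, and $\|q\|+\|r\|\leqslant Q\|f\|$. In particular,
\[
D=\frac{A_0A_0^*+B_0B_0^*-1}{S}
\]
satisfies $\|D\|\leqslant Q\eta^2$.

Put $\Delta=A_0^*P-1$ and $d=4m$. We look for a solution of the form
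\[
A=A_0+SP\,(u-\eta w^dB_0),\qquad B=B_0+\eta Sw^{-d}(1+v),
\]
where $u$ and $v$ are ordinary real polynomials in $w$, of degrees at most $8m$ and $10m$. The term $\eta Sw^{-d}$ gives us control of the highest coefficients of $BB^*$, and the term $-\eta SPw^dB_0$ cancels its first-order effect.

Write $2\re(\Delta u)=Sq+r$ as above. Expanding the products, we obtain
\begin{equation}
\label{expand}
\frac{AA^*+BB^*-1}{S}=2\re u+U+S\,(2\eta^2\re v+V),
\end{equation}
where
\begin{align*}
U&=D+r-2\eta\re(\Delta w^dB_0)+2\eta\re(w^{-d}B_0^*v)\\
&\qquad+S\Big(\eta^2(1+PP^*B_0B_0^*)-2\eta PP^*\re(w^{-d}B_0^*u)\Big),\\
V&=q+PP^*uu^*+\eta^2vv^* .
\end{align*}
Both $U$ and $V$ are invariant under $*$. Since $u$ and $v$ have no negative powers, $uu^*$ and $vv^*$ have degrees at most $8m$ and $10m$. A term-by-term check now shows that $U$ has degree at most $8m$, and $V$ has degree at most $10m$. So
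\[
(u,v)\mapsto\big(-[U],\,-\eta^{-2}[V]\big)
\]
is a continuous map of our finite-dimensional space of unknowns into itself.

On the compact convex set $\|u\|\leqslant\eta^{3/2}$, $\|v\|\leqslant\eta^{2/3}$, we have
\begin{align*}
\|U\|&\leqslant Q\,\big(\eta^2+\eta\|v\|+\eta\|u\|\big)\leqslant3Q\eta^{5/3},\\
\eta^{-2}\|V\|&\leqslant Q\,\big(\|u\|+\eta^{-2}\|u\|^2+\|v\|^2\big)\leqslant3Q\eta .
\end{align*}
By the hypothesis on $\eta$, the set is mapped into itself. Brouwer's theorem provides a fixed point, and there the right side of \eqref{expand} vanishes. The bounds on the degrees and on $\|A-A_0\|+\|B-B_0\|$ follow from the form of $A$ and $B$.

\subsection{Proof of Proposition \ref{P3}:}
\label{A3}

Let $\theta=\theta_n$ and $b=\pi^2/(4\log n)$. For $0\leqslant\omega\leqslant\pi$, the polyphase components of the ideal filter $\e^{-j\tau\omega}\cos\theta$ are
\[
A_\circ=\frac{\e^{-j\tau\omega}}{\sqrt2}\big(\cos\theta+\e^{j\pi\tau}\sin\theta\big),\qquad
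B_\circ=\frac{\e^{j(1-\tau)\omega}}{\sqrt2}\big(\cos\theta-\e^{j\pi\tau}\sin\theta\big).
\]
They satisfy $|A_\circ|^2+|B_\circ|^2=1$ and $|A_\circ|^2\geqslant1/2$. The substitution $\omega\to\pi-\omega$ conjugates both. Put $P_\circ(\omega)=1/A_\circ(\pi-\omega)$, so that $\overline{A_\circ}P_\circ=1$ on $[0,\pi]$. We regard these three functions as $\pi$-periodic functions on $\mbb R$. Their coefficients in powers of $w$ are real.

\medskip
\textit{Decay of the Coefficients}: Let $f$ be one of the three functions, and let $c_0>0$ be a small absolute constant. By \eqref{der}, $f$ extends from $[0,\pi]$ to a holomorphic function, bounded by $C$, on the rectangle $0\leqslant\re\omega\leqslant\pi$, $|\im\omega|\leqslant c_0b$. Also by \eqref{der},
\begin{equation}
\label{flat}
|\theta(\omega)|\leqslant\e^{-n}|\omega|\qquad(|\omega|\leqslant c_0b).
\end{equation}
Together with $\theta(\omega+\pi)=\theta(\omega)+\pi/2$, this gives $|f(\pi+jy)-f(jy)|\leqslant C\e^{-n}|y|$ on the vertical sides. Shifting the contour in the integral for the $k$th coefficient, we find
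\[
|f_k|\leqslant C\e^{-2c_0b|k|}+C\e^{-n}k^{-2}\qquad(k\neq0).
\]
Let $m=\lfloor n/50\rfloor$, and let $A_1,B_1,P$ be the truncations of the three series to $|k|\leqslant m$. Their norms are at most $C/b$. The norms of the truncation errors are at most $\varepsilon=\exp(-c\,n/\log n)$.

\medskip
\textit{Matching the Moments}: Let $K=\lceil N/2\rceil$. The entire function $A_1-\e^{-j\tau\omega}/\sqrt2$ has type at most $2m$, and is bounded by $C$ on $\mbb R$. By \eqref{flat}, it is at most $C\varepsilon$ on $[-c_0b,c_0b]$. So by \eqref{growth}, it is at most $C\sqrt\varepsilon$ on the disc $|\omega|\leqslant1/m$.

By Cauchy's estimates, its Taylor polynomial in powers of $w-1$, of degree less than $2K$, has norm at most $(Cm)^{2K}\sqrt\varepsilon$. We subtract this polynomial from $A_1$ to obtain $A_0$, and we treat $B_1$ in the same way. Then
\begin{equation}
\label{jets}
A_0=\frac{\e^{-j\tau\omega}}{\sqrt2}+O(\omega^{2K}),\qquad B_0=\frac{\e^{j(1-\tau)\omega}}{\sqrt2}+O(\omega^{2K}).
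\end{equation}
In particular, $S$ divides $A_0A_0^*+B_0B_0^*-1$.

Since $K\log m=O(n/\log^2n)$, the hypotheses of Lemma~\ref{L} hold with $\eta=\exp(-c\,n/\log n)$, for a smaller $c$. The lemma gives $A$ and $B$, and we define $H$ by \eqref{poly}. The filter is supported in $[-20m,20m+1]$. The relations \eqref{jets} hold for $A$ and $B$ too, so $H(\omega)=\e^{-j\tau\omega}+O(\omega^{2K})$ and $H(\omega+\pi)=O(\omega^{2K})$. Finally, $A$ and $B$ are uniformly within $\exp(-c\,n/\log n)$ of $A_\circ$ and $B_\circ$, which gives the stated estimate.

\subsection{Proof of Corollary \ref{cor}:}
\label{A4}

\textit{Lower Bound}: An orthonormal scaling function satisfies $h[k]=\int\varphi(x)\varphi(2x-k)\,dx$. The same formula with $\varphi^T$ gives $h[1-k]$. Hence $|h[k]-h[1-k]|\leqslant\sqrt2\,\|\varphi-\varphi^T\|_{\mathrm L^2}$, and so $\delta_{1/2}(h)\leqslant n\|\varphi-\varphi^T\|_{\mathrm L^2}$. The lower bound in (i) now follows from Theorem~\ref{T1}.

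\medskip
\textit{Orthonormality and Smoothness}: Let $h$ be the filter of \S\ref{constr}, or that of Proposition~\ref{P3} with $\tau=1/4$. In both cases $\big||H|-\cos\theta_\nu\big|\leqslant\e^{-N}$ on $[-\pi,\pi]$, for some $\nu\geqslant N$. Since $|\theta_\nu|\leqslant\pi/4$ on $[-\pi/2,\pi/2]$, the function $H$ has no zeros there, and we obtain an orthonormal basis.

Let $r=\lfloor N^{1/6}\rfloor$, and let $\omega=\pi-t$ with $0\leqslant t\leqslant2\pi/5$. By \eqref{stop}, $|H(\omega)|\leqslant2\exp(-N^{1/5})$. By Bernstein's inequality and the vanishing moments, $|H(\omega)|\leqslant(nt)^{2r}$. We take the geometric mean of these bounds and use $r\log n=o(N^{1/5})$, to get
\[
|H(\omega)|\leqslant(t/\pi)^r\leqslant\cos^r(\omega/2).
\]
As $|H|\leqslant1$, it follows that $|H(\omega)|\leqslant(a|\cos(\omega/2)|)^r$ for all real $\omega$, where $a=1/\cos(3\pi/10)<2^{4/5}$.

For $|\omega|\geqslant\pi$, choose $p$ with $\pi/4\leqslant2^{-p-1}|\omega|<\pi/2$. Then $\prod_{i=1}^p|\cos(2^{-i-1}\omega)|\leqslant\sqrt2\,2^{-p}$. Keeping the first $p$ factors in \eqref{phipsi}, we obtain
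\begin{equation}
\label{decay}
|\hat\varphi(\omega)|\leqslant2^{r/2}(\pi/|\omega|)^{r/5}.
\end{equation}
This gives the stated smoothness for large $n$.

\medskip
\textit{Upper Bounds}: Let $[\omega]\in(-\pi,\pi]$ denote $\omega$ modulo $2\pi$. We first recall why an exact half-sample delay gives an exact HT pair \cite{selesnick1}. The sawtooth $\sigma(\omega)=[\omega+\pi]$ satisfies $[\omega]=\sigma(2\omega)-\sigma(\omega)$ almost everywhere. Therefore
\[
\sum_{i\geqslant1}[2^{-i}\omega]=\sigma(\omega)+\pi\sign(\omega).
\]
Replacing $H$ by $\e^{-j[\omega]/2}H$ in \eqref{phipsi} thus multiplies $\hat\psi$ by $-j\sign(\omega)$.

Let $\delta$ be the upper bound that we obtained for $\delta_\tau(h)$. Then $|I(\omega)|\leqslant\min(\delta,n|\omega|)$ on $[-\pi,\pi]$. All the factors in \eqref{phipsi} have modulus at most $1$, so the difference of two such products is at most the sum of the differences of their factors. Let $f=\varphi^T-\varphi$ in case (i), and $f=\psi^T-\mathcal H\psi$ in case (ii). By \eqref{rev},
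\[
|\hat f(\omega)|\leqslant C\delta\log\big(2+n|\omega|/\delta\big).
\]
We use this bound for $|\omega|\leqslant16\pi\delta^{-5/r}$, and \eqref{decay} for larger $|\omega|$. Since $r\to\infty$ and $\log n=o(\log(1/\delta))$, the result is $\|f\|_{\mathrm L^2}\leqslant\delta^{1-o(1)}$. This proves the upper bounds in (i) and (ii).

\end{document}
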